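# A short proof of the Kozioł–Pépin splitting theorem for derived Satake morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozioł and Pépin proved that Heyer's left adjoint of parabolic induction sends the compact induction of a sufficiently regular $p$-small weight to the orthogonal direct sum of its cohomology objects. We give a short proof, for all standard parabolic subgroups. It uses no Lazard theory, no linkage principle and no Poincaré duality. Kostant's formula in characteristic $p$ is proved along the way, by a rank one argument. The passage from Lie algebra cohomology to group cohomology rests on the fact that $\binom am$ has leading term $a^m/m!$.

## 1. Introduction

### 1.1. Setting

Let $F/\mathbb Q_p$ be unramified of degree $f$, with ring of integers $\mathcal O$, residue field $\kappa=\mathbb F_q$ and Frobenius $\sigma$. Let $\mathbf G$ be a split connected reductive group over $\mathcal O$, with Borel subgroup $\mathbf B=\mathbf{TU}$ and standard parabolic subgroup $\mathbf P=\mathbf{MN}$. Let $\mathbf C$ be the connected centre of $\mathbf M$. Let $h$ be the largest Coxeter number of a component of the root system. We fix split models of these groups over $\mathbb Z_p$.

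Write $G=\mathbf G(F)$, $G_0=\mathbf G(\mathcal O)$ and $\underline{\mathbf G}=\mathbf G^f$, and likewise for subgroups. Thus $\underline{\mathbf G}$ is the base change to $\mathcal O$ of $\operatorname{Res}_{\mathcal O/\mathbb Z_p}\mathbf G$. We embed $G_0$ in $\underline{\mathbf G}(\mathcal O)$ by
$$g\mapsto(g,\sigma g,\dots,\sigma^{f-1}g).$$
A weight $\mu=(\mu_0,\dots,\mu_{f-1})$ of $\underline{\mathbf T}$ then gives the smooth character $t\mapsto\prod_j\mu_j(\bar t)^{p^j}$ of $T_0$.

The positive roots $\Phi^+$, their half-sum $\rho$, the Weyl group $W$ and the dot action $w\cdot\mu=w(\mu+\rho)-\rho$ refer to $\underline{\mathbf G}$. Let $J$ be the set of simple roots of $\underline{\mathbf M}$, and let $\delta$ be the sum of the roots of $\underline{\mathbf N}$. Put
$${}^JW=\{w\in W:w^{-1}J\subset\Phi^+\},\qquad d=f\dim\mathbf N.$$
A dominant weight $\lambda$ is *$p$-small* if $\langle\lambda+\rho,\alpha^\vee\rangle\le p$ for all $\alpha\in\Phi^+$.

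Let $k\supset\kappa$ be a field. Let $L(\lambda)$ and $L_J(\mu)$ be the simple modules of $\underline{\mathbf G}_k$ and $\underline{\mathbf M}_k$ with the indicated highest weights. We view them as smooth representations of $G_0$ and $M_0$.

Let $D(G)$ be the derived category of smooth $k$-representations of $G$. Heyer [H] proved that $\operatorname{Ind}_P^G:D(M)\to D(G)$ has a left adjoint $L(N,-)$. Its existence is needed to state the theorem, and we use nothing else from [H]. Put
$$\Pi=\operatorname{c-ind}_{G_0}^G L(\lambda),\qquad \mathcal L=L(N,\Pi),\qquad \mathcal L^n=h^n(\mathcal L).$$

### 1.2. The theorems

**Theorem A.** *Let $\lambda$ be $p$-small.*

**(a)** *$H^n(N_0,L(\lambda))$ has an $M_0$-stable filtration whose quotients are the $L_J(w\cdot\lambda)$ with $w\in{}^JW$ and $\ell(w)=n$, one for each $w$.*

**(b)** *$\mathcal L^n\cong\operatorname{c-ind}_{M_0}^M S_n$, where $S_n=H^{-n}(N_0,L(\lambda)^*)^*$. The representation $S_n$ is filtered by the $L_J(w\cdot\lambda+\delta)$ with $w\in{}^JW$ and $\ell(w)=n+d$.*

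**(c)** *Assume the regularity condition*

> (R) *if $v,w\in{}^JW$ and $\ell(v)\ne\ell(w)$, then $v\cdot\lambda$ and $w\cdot\lambda$ give different characters of $C_0$.*

*Then $\operatorname{RHom}_M(\mathcal L^m,\mathcal L^n)=0$ for $m\neq n$, and canonically*
$$\mathcal L\cong\bigoplus_{n=-d}^0\mathcal L^n[-n],\qquad \operatorname{RHom}_M(\mathcal L,\mathcal L)\cong\bigoplus_{n=-d}^0\operatorname{RHom}_M(\mathcal L^n,\mathcal L^n).$$
*For $-d\le n\le0$, the functor $L(N,-)$ induces a morphism of graded algebras, the derived Satake morphism*
$$\operatorname{Ext}^\bullet_G(\Pi,\Pi)\longrightarrow\operatorname{Ext}_M^\bullet(\mathcal L^n,\mathcal L^n).$$

**Theorem B.** *Let $\mathbf M=\mathbf T$ and $p>h+1$. In each of the following cases the characters $w\cdot\lambda$ of $T_0$, for $w\in W$, are pairwise distinct, so (R) holds.*

**(i)** *$\lambda=0$. In this case the conclusions of Theorem A(c) hold over every field $k$ of characteristic $p$.*

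**(ii)** *The weight $\lambda$ is $p$-small and, writing $\lambda+\rho=(\eta_j)_j$:*

- *the centre of $\mathbf G$ is connected;*
- *for each positive root $\alpha$ of $\mathbf G$, some $j$ satisfies $\langle\eta_j,\alpha^\vee\rangle\neq p-1$;*
- *if $f>1$, none of the numbers $\langle\eta_j,\alpha^\vee\rangle$ equals $p$.*

### 1.3. Previous work

For $p>h+1$, Theorem A is due to Kozioł and Pépin [KP, Theorems 2.4.6, 3.2.2, 4.2.1 and Corollary 4.2.2]. Condition (R) is their Assumption 2.5.2. Case B(i) gives the theorem stated in their introduction [KP, Theorem 1.1.6].

Case B(ii) is their Lemma 2.5.4 with the third condition added. Without that condition the lemma is false, as Remark 5.1 shows. This does not affect their main theorems. They also verify (R) for $\lambda=0$ and some larger Levi subgroups. Those combinatorial checks are independent of the proof of Theorem A, and we do not repeat them.

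The Lie algebra analogue of A(a) is Kostant's theorem [K]. In characteristic $p$ it is due to Friedlander–Parshall [FP] and Polo–Tilouine [PT], with another proof in [UGA]. Polo and Tilouine also treat the discrete group $\mathbf N(\mathbb Z)$. Earlier versions for $N_0$ are due to Große-Klönne [GK], Ronchetti [R2] and Kongsgaard [Ko]. The Satake morphism for $\lambda=0$ and $n=0$ goes back to Ronchetti [R1].

I know of no proof of the splitting theorem other than that of [KP]. The recent paper [BJPS] studies the maps in Ext-degree zero and uses [KP] as an input.

### 1.4. What is new

The contribution is the proof. Each of the main steps of [KP] is replaced by a direct argument.

| Step | In [KP] | Here |
|---|---|---|
| Kostant's formula mod $p$ | Quoted from [UGA], after reduction to simple simply connected groups | Proved for all split reductive groups from one $\mathfrak{sl}_2$ identity (§2) |
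| From $\operatorname{Lie}\mathbf N$ to $N_0$ | $p$-valuations, graded Iwasawa algebras, comparison of two Lie actions, Sorensen's spectral sequence, Lazard's comparison theorem | Two lattices in one complex of polynomials (§3) |
| Computing $\mathcal L^n$ | Compact generation, Grothendieck–Neeman duality, Poincaré groups | The adjunction, tested on injectives (§4) |
| Splitting | Ext-vanishing and truncation triangles | Idempotents of a finite central subgroup (§4) |

As a by-product, Theorem A does not need $p>h+1$. The only restriction is $p\geq h-1$, which the existence of a $p$-small weight forces.

Several ideas are borrowed.

- The reflection argument of §2 is modelled on Demazure's proof of Bott's theorem [D]. For related arguments on Lie algebra cohomology in characteristic zero, see [A] and [SW, §6.5].
- The weight estimate of Lemma 2.1(a) is in [PT, §2]. The point here is that this estimate is all the reflection argument needs in characteristic $p$.
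- Integer-valued polynomial cochains are a known tool for nilpotent groups; see Ekedahl [E].
- Proving degeneration by comparison with characteristic zero follows [PT], [R1] and [KP].

Our other inputs are textbook facts: highest weight theory [J], the Poincaré–Birkhoff–Witt and Campbell–Hausdorff theorems, the standard resolutions, Shapiro's lemma and the Hochschild–Serre spectral sequence [W].

## 2. Kostant's formula by reflection

In this section $\mathbb K$ is a field of characteristic $p$ or $0$. The group $\mathsf G\supset\mathsf T\mathsf U$ is any split connected reductive group over $\mathbb K$, and $\mathfrak u=\operatorname{Lie}\mathsf U$. Root-theoretic notation refers to $\mathsf G$. Modules are rational and finite-dimensional. We recall two facts from [J, II.1–2].

- All weights of the simple module $L(\lambda)$ are $\le\lambda$, and $L(\lambda)^{\mathsf U}$ is a line of weight $\lambda$.
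- A root subgroup acts by $u_\alpha(a)=\sum_r a^r x_\alpha^{(r)}$. Here $x_\alpha^{(r)}$ has weight $r\alpha$, and $r!\,x_\alpha^{(r)}=x_\alpha^r$ for the root vector $x_\alpha$.

Call a module $V$ **small** if $\langle\mu,\alpha^\vee\rangle<p$ for every weight $\mu$ of $\Lambda^\bullet\mathfrak u^*\otimes V$ and every simple root $\alpha$. We use this definition, with the same $p$, in both characteristics.

**Lemma 2.1.**

(a) *If $\lambda$ is $p$-small, then $L(\lambda)$ is small.*

(b) *If $V$ is small, then $|\langle\mu,\alpha^\vee\rangle|<p$ for all weights $\mu$ of $V$ and all roots $\alpha$.*

(c) *Let $V$ be small, let $\mathsf{MN}$ be a standard parabolic subgroup, and let $\mathfrak n=\operatorname{Lie}\mathsf N$. Then every subquotient of $H^n(\mathfrak n,V)$ is a small $\mathsf M$-module.*

*Proof.* (a) The character
$$e^\rho\operatorname{ch}(\Lambda^\bullet\mathfrak u^*\otimes L(\lambda))=\operatorname{ch}L(\lambda)\prod_{\beta>0}(e^{\beta/2}+e^{-\beta/2})$$
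is $W$-invariant. So every weight $\mu$ of $\Lambda^\bullet\mathfrak u^*\otimes L(\lambda)$ satisfies $w(\mu+\rho)\le\lambda+\rho$ for all $w$. Given a simple root $\alpha$, choose $w$ with $w\alpha^\vee$ dominant. Then
$$\langle\mu,\alpha^\vee\rangle+1=\langle w(\mu+\rho),w\alpha^\vee\rangle\le\langle\lambda+\rho,w\alpha^\vee\rangle\le p.$$

(b) The set of weights of $V$ is $W$-stable, and every root is conjugate to a simple root.

(c) Put $\mathfrak u_{\mathsf M}=\mathfrak u/\mathfrak n$. The module $H^n(\mathfrak n,V)$ is a subquotient of $\Lambda^\bullet\mathfrak n^*\otimes V$, and $\Lambda^\bullet\mathfrak u_{\mathsf M}^*\otimes\Lambda^\bullet\mathfrak n^*\cong\Lambda^\bullet\mathfrak u^*$ as $\mathsf T$-modules. ∎

**Lemma 2.2.** *Let $E$ be a module for the Levi subgroup with roots $\pm\alpha$. Suppose $|\langle\nu,\alpha^\vee\rangle|<p$ for all its weights $\nu$. Then $x_\alpha:E_\mu\to E_{\mu+\alpha}$ is injective if $\langle\mu,\alpha^\vee\rangle\le-1$, and surjective if $\langle\mu,\alpha^\vee\rangle\ge-1$.*

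*Proof.* Put $m=\langle\mu,\alpha^\vee\rangle$, and normalize $[x_\alpha,x_{-\alpha}]=d\alpha^\vee(1)$. Suppose $m\le-1$ and $x_\alpha v=0$ with $0\ne v\in E_\mu$. Take $r\ge0$ maximal with $x_{-\alpha}^rv\ne0$. The $\mathfrak{sl}_2$ relations give
$$0=x_\alpha x_{-\alpha}^{r+1}v=(r+1)(m-r)\,x_{-\alpha}^rv.$$
Since $\mu-r\alpha$ is a weight of $E$, we have
$$0<r+1\le r-m\le 2r-m<p.$$
So $(r+1)(m-r)\neq0$ in $\mathbb K$, a contradiction. Surjectivity follows by applying injectivity to $E^*$. ∎

**Proposition 2.3.** *If $V=L(\lambda)$ is small, then $H^n(\mathfrak u,V)\cong\bigoplus_{\ell(w)=n}\mathbb K(w\cdot\lambda)$ as $\mathsf T$-modules.*

*Proof.* Put $Q_\mu(t)=\sum_n\dim H^n(\mathfrak u,V)_\mu\,t^n$. We claim that, for a simple root $\alpha$ with reflection $s$,
$$Q_{s\cdot\mu}=t\,Q_\mu\qquad\text{whenever }\langle\mu+\rho,\alpha^\vee\rangle\ge0.\tag{1}$$

Write $\mathfrak u=\mathbb Kx_\alpha\oplus\mathfrak n_\alpha$, where $\mathfrak n_\alpha$ is the sum of the other positive root spaces. Put $E^n=H^n(\mathfrak n_\alpha,V)$. By Lemma 2.1(b) and (c), Lemma 2.2 applies to $E^n$. The ideal $\mathfrak n_\alpha$ has codimension one, so for every weight $\nu$ the Hochschild–Serre spectral sequence is a long exact sequence
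$$E^{n-1}_\nu\xrightarrow{x_\alpha}E^{n-1}_{\nu+\alpha}\to H^n(\mathfrak u,V)_\nu\to E^n_\nu\xrightarrow{x_\alpha}E^n_{\nu+\alpha}.$$
For $\nu=\mu$ the maps $x_\alpha$ are surjective. For $\nu=s\cdot\mu=s(\mu+\alpha)$ they are injective, and $\nu+\alpha=s\mu$. Hence, for all $n\in\mathbb Z$,
$$\begin{aligned}\dim H^n(\mathfrak u,V)_\mu&=\dim E^n_\mu-\dim E^n_{\mu+\alpha},\\ \dim H^{n+1}(\mathfrak u,V)_{s\cdot\mu}&=\dim E^n_{s\mu}-\dim E^n_{s(\mu+\alpha)}.\end{aligned}$$
The character of $E^n$ is $s$-invariant, so these are equal. This proves (1).

Let $\mu+\rho$ be dominant. Applying (1) along a reduced word gives $Q_{w\cdot\mu}=t^{\ell(w)}Q_\mu$ for all $w$. The longest element has length $\dim\mathfrak u$, and every $Q_\nu$ has degree at most $\dim\mathfrak u$. Therefore $Q_\mu$ is the constant $\dim (V^{\mathfrak u})_\mu$.

For a positive root $\alpha$, a vector in $V^{\mathfrak u}$ is killed by $x_\alpha^{(r)}=x_\alpha^r/r!$ when $0<r<p$. When $r\ge p$, the operator $x_\alpha^{(r)}$ is zero on $V$ by Lemma 2.1(b). So $V^{\mathfrak u}=V^{\mathsf U}=\mathbb K(\lambda)$.

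Thus $Q_\mu$ is $1$ if $\mu=\lambda$ and $0$ otherwise. Every weight has the form $w\cdot\mu$ with $\mu+\rho$ dominant, so we are done. ∎

Taking Euler characteristics shows that a small simple module satisfies Weyl's formula, whatever the field:
$$\operatorname{ch}L(\lambda)\prod_{\beta>0}(1-e^{-\beta})=\sum_w(-1)^{\ell(w)}e^{w\cdot\lambda}.\tag{2}$$

**Proposition 2.4.** *Let $V=L(\lambda)$ be small, and let $\mathsf{MN}$ be the standard parabolic subgroup attached to $J$. The composition factors of the $\mathsf M$-module $H^n(\mathfrak n,V)$ are the $L_J(w\cdot\lambda)$ with $w\in{}^JW$ and $\ell(w)=n$, each occurring once.*

*Proof.* Fix an $\mathsf M$-dominant weight $\mu$. For a small $\mathsf M$-module $E$ we have
$$\dim H^0(\mathfrak u_{\mathsf M},E)_\mu=[E:L_J(\mu)],\qquad H^i(\mathfrak u_{\mathsf M},E)_\mu=0\quad(i>0).$$
For simple $E$ this follows from Proposition 2.3 for $\mathsf M$. The general case follows by induction on the length.

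Take $E=H^n(\mathfrak n,V)$. The $\mu$-part of the Hochschild–Serre spectral sequence for $\mathfrak n\subset\mathfrak u$ then has a single column, so
$$[H^n(\mathfrak n,V):L_J(\mu)]=\dim H^n(\mathfrak u,V)_\mu.$$
Now apply Proposition 2.3 for $\mathsf G$. The weight $w\cdot\lambda$ is $\mathsf M$-dominant exactly when $w\in{}^JW$. ∎

We return to $\underline{\mathbf G}$. From now on $\mathfrak n=\operatorname{Lie}\underline{\mathbf N}$, a Lie algebra over $\mathcal O$ of rank $d$.

**Corollary 2.5.** *Let $\lambda$ be $p$-small, and let $V$ be a $\underline{\mathbf G}$-stable $\mathcal O$-lattice in the simple $\underline{\mathbf G}_F$-module of highest weight $\lambda$. Then $V/p$ is the simple $\underline{\mathbf G}_\kappa$-module of highest weight $\lambda$, and $H^\bullet(\mathfrak n,V)$ is torsion-free.*

Such a lattice exists; one example is the Weyl module [J, II.8.3].

*Proof.* By (2), the simple modules of highest weight $\lambda$ over $F$ and over $\kappa$ have the same character. This gives the first assertion.

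The factors in Proposition 2.4 are small by Lemma 2.1(c), so (2) for $\underline{\mathbf M}$ applies to them over both fields. Hence
$$\dim_FH^n(\mathfrak n_F,V_F)=\dim_\kappa H^n(\mathfrak n/p,V/p)\quad\text{for all }n.$$
By the universal coefficient theorem, the finite free complex $\Lambda^\bullet\mathfrak n^*\otimes V$ has torsion-free cohomology. ∎

## 3. From the Lie algebra to the group

**Proposition 3.1.** *Let $V$ be a rational $\underline{\mathbf P}$-module, finite free over $\mathcal O$, such that $H^\bullet(\mathfrak n,V)$ is torsion-free. Then $H^n(N_0,V/p)$ has a finite $M_0$-stable filtration with associated graded representation $H^n(\mathfrak n/p,V/p)$.*

*Proof.* We realize both cohomologies by lattices in one complex of polynomial functions.

**Step 1: coordinates.** Choose a $\mathbb Z_p$-basis $b_1,\dots,b_f$ of $\mathcal O$. As $\alpha$ runs over the roots of $\mathbf N$, list the elements $u_\alpha(b_i)$, one root at a time, as $g_1,\dots,g_d$. The map
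$$\mathbb Z_p^d\to N_0,\qquad a\mapsto g(a)=g_1^{a_1}\cdots g_d^{a_d}$$
is a homeomorphism.

In $\underline{\mathbf N}(F)$ we have $g_r^{a_r}=\exp(a_rY_r)$, where $Y_r=(\sigma^j(b_i)x_\alpha)_j$ if $g_r=u_\alpha(b_i)$. Since $F$ is unramified, $\det(\sigma^jb_i)$ is a unit. So $Y_1,\dots,Y_d$ is an $\mathcal O$-basis of $\mathfrak n$. The monomials $Y^m=Y_1^{m_1}\cdots Y_d^{m_d}$ are therefore an $\mathcal O$-basis of the enveloping algebra $\mathcal U=U(\mathfrak n)$.

Choose a cocharacter of $\mathbf C$ that pairs positively with all roots of $\mathbf N$, and embed it diagonally in $\underline{\mathbf C}$. It grades $\mathcal U$ and $V$ compatibly, and $M_0$ preserves these gradings. Each $Y_r$ is homogeneous of positive degree.

Let $\widehat{\mathcal U}_F$ be the completion of $\mathcal U_F$ for this grading. By the Campbell–Hausdorff formula, $\exp Y\mapsto\sum_i Y^i/i!$ is a homomorphism $\underline{\mathbf N}(F)\to\widehat{\mathcal U}_F^\times$. It is $M_0$-equivariant and compatible with the actions on $V_F$. In multi-index notation, its restriction to $N_0$ is
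$$g(a)\longmapsto\sum_{m\in\mathbb N^d}\frac{a^m}{m!}\,Y^m.\tag{3}$$

**Step 2: the Lie algebra lattice.** Let $\mathcal C^n_s$ be the space of $F$-linear maps $\mathcal U_F^{\otimes n}\to V_F$ that lower degree by $s$, and let $\mathcal C^n=\bigoplus_s\mathcal C_s^n$. Since $V$ has finite rank, $\mathcal C^n$ consists of all linear maps that vanish in large degrees, and $\mathcal C_s=0$ for $s\ll0$. With $\epsilon$ the augmentation, give $\mathcal C$ the bar differential
$$\begin{aligned}(\partial\phi)(z_1,\dots,z_{n+1})={}&z_1\phi(z_2,\dots,z_{n+1})+\sum_{i=1}^n(-1)^i\phi(\dots,z_iz_{i+1},\dots)\\&+(-1)^{n+1}\phi(z_1,\dots,z_n)\epsilon(z_{n+1}).\end{aligned}$$
Each $\mathcal C_s$ is an $M_0$-stable subcomplex.

Let $\mathcal A=\bigoplus_s\mathcal A_s$ be the subcomplex of those $\phi$ with $\phi(\mathcal U^{\otimes n})\subset V$. The bar and Chevalley–Eilenberg resolutions are graded free resolutions of the $\mathcal U$-module $\mathcal O$, and antisymmetrization is an $M_0$-equivariant comparison map between them. Thus, equivariantly,
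$$\bigoplus_sH^n(\mathcal A_s)=H^n(\mathfrak n,V).\tag{4}$$

**Step 3: the group lattice.** Using (3), evaluate $\phi\in\mathcal C^n$ on $N_0^n=\mathbb Z_p^{nd}$. The result is the function
$$a\longmapsto\sum_{m\in\mathbb N^{nd}}\frac{a^m}{m!}\,\phi(Y^m),$$
where $Y^m$ now runs over the tensor basis of $\mathcal U^{\otimes n}$. This identifies $\mathcal C^n$ equivariantly with the space of all polynomial maps $\mathbb Z_p^{nd}\to V_F$. Since (3) is a homomorphism, $\partial$ becomes the usual differential on group cochains.

Let $\mathcal B\subset\mathcal C$ consist of the polynomial maps with values in $V$. As $V$ is $P_0$-stable, $\mathcal B$ is an $M_0$-stable subcomplex. Put $\binom am=\prod_i\binom{a_i}{m_i}$. Every polynomial map is uniquely a finite sum $\sum\binom am v_m$, and the $v_m$ are its iterated differences at $0$. Hence the two lattices are
$$\mathcal A^n=\bigoplus_m\frac{a^m}{m!}\,V,\qquad\mathcal B^n=\bigoplus_m\binom am V.\tag{5}$$

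The functions $\binom am$ mod $p$ form a basis of the locally constant functions $\mathbb Z_p^{nd}\to\mathbb F_p$. This is Mahler's theorem mod $p$. Indeed, in one variable those with $m<p^r$ have period $p^r$, and their values at $0,\dots,p^r-1$ form a unitriangular matrix. Therefore $\mathcal B/p$ is the complex of continuous cochains of $N_0$ with values in $V/p$.

**Step 4: comparison.** Put $\mathcal B_{\le s}=\mathcal B\cap\bigoplus_{s'\le s}\mathcal C_{s'}$. For homogeneous $v\in V$, the cochain $\frac{a^m}{m!}v$ lies in $\mathcal C_s$ with $s=\deg Y^m-\deg v$. Because the $Y_r$ have positive degrees,
$$\binom am v\in\frac{a^m}{m!}\,v+\bigoplus_{s'<s}\mathcal C_{s'}.$$
By (5), projection to $\mathcal C_s$ therefore gives an $M_0$-equivariant exact sequence of complexes
$$0\to\mathcal B_{\le s-1}\to\mathcal B_{\le s}\to\mathcal A_s\to0.$$
It splits after inverting $p$, since $\mathcal B_{\le s}[1/p]=\bigoplus_{s'\le s}\mathcal C_{s'}$. So its connecting maps have torsion image.

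We show by induction on $s$ that $H^\bullet(\mathcal B_{\le s})$ is torsion-free. It is zero for $s\ll0$. If the claim holds for $s-1$, the connecting maps vanish, and
$$0\to H^n(\mathcal B_{\le s-1})\to H^n(\mathcal B_{\le s})\to H^n(\mathcal A_s)\to0$$
is exact. The right-hand term is torsion-free by (4) and the hypothesis, so the claim holds for $s$.

Passing to the union, $H^n(\mathcal B)$ has an $M_0$-stable filtration whose associated graded module is the finite free module $H^n(\mathfrak n,V)$. In the absence of torsion, reduction mod $p$ commutes with taking cohomology and with taking the associated graded module. The proposition follows. ∎

Corollary 2.5 and Propositions 2.4 and 3.1 prove **Theorem A(a)**, after extending scalars from $\kappa$ to $k$.

## 4. The left adjoint and the splitting

**Lemma 4.1.** *Let $k$ be any field of characteristic $p$. Let $V$ be a finite-dimensional smooth representation of $G_0$ such that each $H_i:=H^i(N_0,V^*)^*$ is finite-dimensional. Then, for all $i\in\mathbb Z$,*
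$$h^{-i}L(N,\operatorname{c-ind}_{G_0}^GV)\cong\operatorname{c-ind}_{M_0}^MH_i.$$

*Proof.* Let $I$ be an injective smooth representation of $M$. Naturally in $I$,
$$\begin{aligned}\operatorname{Hom}_M(h^{-i}L(N,\operatorname{c-ind}_{G_0}^GV),I)&=\operatorname{Hom}_{D(M)}(L(N,\operatorname{c-ind}_{G_0}^GV),I[i])\\&=\operatorname{Ext}^i_G(\operatorname{c-ind}_{G_0}^GV,\operatorname{Ind}_P^GI)\\&=\operatorname{Ext}^i_{G_0}(V,\operatorname{Ind}_{P_0}^{G_0}I)\\&=H^i(P_0,V^*\otimes I).\end{aligned}$$
The first equality uses injectivity, and the second is the adjunction. The third is Frobenius reciprocity together with $G=PG_0$. The fourth is Shapiro's lemma.

The group $N_0$ acts trivially on $I$. So the Hochschild–Serre spectral sequence for $N_0\subset P_0$ has terms
$$H^j(M_0,H^i(N_0,V^*)\otimes I)=\operatorname{Ext}^j_{M_0}(H_i,I).$$
Restriction to the open subgroup $M_0$ has an exact left adjoint, so $I|_{M_0}$ is injective. The terms with $j>0$ therefore vanish, and
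$$H^i(P_0,V^*\otimes I)=\operatorname{Hom}_{M_0}(H_i,I)=\operatorname{Hom}_M(\operatorname{c-ind}_{M_0}^MH_i,I).$$

Every smooth representation is the kernel of a map between injectives. By left exactness, our natural isomorphism of Hom functors extends from injectives to all smooth representations. Yoneda's lemma finishes the proof. ∎

The same computation, with $I$ an injective representation of $M_0$, identifies $H_i$ with $h^{-i}L(N_0,V)$, where $L(N_0,-)$ is the left adjoint of $\operatorname{Ind}_{P_0}^{G_0}$. So our $S_n$ is the representation $L^n(N_0,L(\lambda))$ of [KP].

**Proof of Theorem A(b).** Let $w_\circ$ and $w_J$ be the longest elements of the Weyl groups of $\underline{\mathbf G}$ and $\underline{\mathbf M}$. We have $L(\lambda)^*=L(\lambda^*)$, where $\lambda^*=-w_\circ\lambda$ is again $p$-small. Part (a) and Lemma 4.1 give $\mathcal L^n\cong\operatorname{c-ind}_{M_0}^MS_n$, with $S_n$ filtered by the modules
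$$L_J(w\cdot\lambda^*)^*=L_J(-w_J(w\cdot\lambda^*))=L_J((w_Jww_\circ)\cdot\lambda+\delta),$$
for $w\in{}^JW$ of length $-n$. Here we used $\rho+w_J\rho=\delta$. Finally, $w\mapsto w_Jww_\circ$ is an involution of ${}^JW$ that takes length $\ell$ to length $d-\ell$. ∎

**Proof of Theorem A(c).** Let $Z\subset C_0$ be the Teichmüller lift of $\mathbf C(\kappa)$. It is a finite central subgroup of $M$ of order prime to $p$. The characters in (R) factor through $\mathbf C(\kappa)$. So (R) and part (b) imply:

> $(*)$ For $m\ne n$, the $k[Z]$-modules $S_m$ and $S_n$ have no common simple constituent.

The algebra $k[Z]$ is a product of fields. Let $\varepsilon_n$ be the sum of its primitive idempotents that do not kill $S_n$. By $(*)$, the $\varepsilon_n$ are orthogonal. Since $Z$ is central in $M$, they act naturally on every complex of smooth $M$-representations, and they commute with all morphisms in $D(M)$. On $\mathcal L^m=\operatorname{c-ind}_{M_0}^MS_m$, the idempotent $\varepsilon_n$ acts as $1$ if $m=n$ and as $0$ otherwise.

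If $m\ne n$, any morphism $\phi:\mathcal L^m\to\mathcal L^n[i]$ satisfies
$$\phi=\phi\,\varepsilon_m=\varepsilon_m\phi=0.$$
This is the orthogonality.

Next, as a complex,
$$\mathcal L=\bigoplus_{n=-d}^0\varepsilon_n\mathcal L\ \oplus\ \Big(1-\sum_n\varepsilon_n\Big)\mathcal L.$$
The last summand is acyclic. The summand $\varepsilon_n\mathcal L$ has cohomology only in degree $n$, so it is canonically isomorphic to $\mathcal L^n[-n]$ in $D(M)$. This splits $\mathcal L$, and orthogonality then gives the decomposition of $\operatorname{RHom}_M(\mathcal L,\mathcal L)$.

Finally, the $k$-linear triangulated functor $\varepsilon_nL(N,-)$ sends $\Pi$ to $\mathcal L^n[-n]$. It therefore induces the stated morphism of graded Ext algebras. ∎

## 5. Regularity for the Borel subgroup

**Proof of Theorem B.** Let $X=X^*(\mathbf T)$, let $\Sigma$ be the root system of $\mathbf G$, and write $\lambda+\rho=(\eta_j)_{j\in\mathbb Z/f}$. Suppose that $v\ne w$ in $W$, and that $v\cdot\lambda$ and $w\cdot\lambda$ give the same character of $T_0$. Put
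$$\mu_j=v_j\eta_j-w_j\eta_j\in\mathbb Z\Sigma,\qquad \nu_j=\frac1{q-1}\sum_{i=0}^{f-1}p^i\mu_{j+i}.$$
Then
$$\mu_j=p\nu_{j+1}-\nu_j.\tag{6}$$
Equality of the two characters means that $\nu_0\in X$. By (6), all $\nu_j$ then lie in $X$. Note also that $(p-1)\nu_j$ is a weighted average of the $\mu_i$, with positive weights.

**(i)** Here each $\eta_j$ is the half-sum of the positive roots of $\mathbf G$. So $|\langle\mu_j,\alpha^\vee\rangle|\le2(h-1)<2(p-1)$ for all $j$ and all $\alpha\in\Sigma$. By averaging, each integer $\langle\nu_j,\alpha^\vee\rangle$ is $0$ or $\pm1$. By (6),
$$\langle\mu_j,\alpha^\vee\rangle\equiv0\text{ or }\pm1\pmod p.$$
Choose $j$ with $v_j\neq w_j$, and a simple root $\beta$ with $w_j^{-1}v_j\beta<0$. For $\alpha=v_j\beta$ we get
$$\langle\mu_j,\alpha^\vee\rangle=1-\langle\eta_j,w_j^{-1}v_j\beta^\vee\rangle\in[2,h]\subset[2,p-2].$$
This is a contradiction.

Now let $k$ be any field of characteristic $p$. The formation of $H^i(U_0,k)$ commutes with extension of $k$. So finite-dimensionality and property $(*)$ can be checked over an extension containing $\kappa$, where we have proved them. Lemma 4.1 and the proof of A(c) then apply over $k$ itself.

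**(ii)** As the centre is connected, $X/\mathbb Z\Sigma$ has no torsion prime to $p$. Hence all $\nu_j$ lie in $\mathbb Z\Sigma$.

Suppose $f=1$. By (6), a nontrivial element of the affine reflection group $W\ltimes(p-1)\mathbb Z\Sigma$ fixes $\eta_0$. Point stabilizers in this group are generated by reflections. So $p-1$ divides $\langle\eta_0,\alpha^\vee\rangle$ for some positive root $\alpha$. This number lies in $[1,p]$ and $p>2$, so it equals $p-1$, contrary to hypothesis.

Suppose $f>1$. Some $\mu_j$ is nonzero, so some $\nu_j$ is nonzero. Write this $\nu_j$ as a sum of as few roots as possible, and let $\alpha$ be one of them. Any other summand $\beta$ has $\langle\beta,\alpha^\vee\rangle\ge0$, since otherwise $\alpha+\beta$ would be a root or zero. Thus $\langle\nu_j,\alpha^\vee\rangle\ge2$.

By hypothesis, $\langle v_i\eta_i,\alpha^\vee\rangle\le p-1$ and $-\langle w_i\eta_i,\alpha^\vee\rangle\le p-1$ for all $i$. Averaging forces equality in all of these. The highest coroot $\theta^\vee$ in the component of $\alpha^\vee$ then satisfies $\langle\eta_i,\theta^\vee\rangle=p-1$ for all $i$, contrary to hypothesis. ∎

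**Remark 5.1.** The third condition in B(ii) cannot be omitted. Take $\mathbf G=\mathrm{GL}_2$, $p\ge5$, $f=3$ and
$$\lambda=\big((p-1,0),\ (p-2,0),\ (0,0)\big).$$
The numbers $\langle\eta_j,\alpha^\vee\rangle$ are $p$, $p-1$ and $1$, so all hypotheses of [KP, Lemma 2.5.4] hold. But $p+p(p-1)=p^2$. Hence $(s,s,1)\cdot\lambda$ and $(1,1,s)\cdot\lambda$ both give the character $\lambda\,\bar\alpha^{-p^2}$ of $T_0$, although the two Weyl elements have lengths $2$ and $1$.

By A(b), the representations $S_{-1}$ and $S_{-2}$ share a constituent. Since $T_0$ is abelian, that character is a quotient of the first and a subrepresentation of the second. So $\operatorname{Hom}_T(\mathcal L^{-1},\mathcal L^{-2})\neq0$, and orthogonality fails. The proof in [KP] uses the stabilizer in $W$ of a character of $T_0$. For $f>1$, however, the action of $W$ on weights does not descend to characters of $T_0$.
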